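\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Logical qubit implementation for quantum annealing:\\ explicit multipliers and optimal chain strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum annealer encodes each variable of a dense problem in a chain of qubits, and the couplings that hold the chain together should be as weak as correctness allows. The augmented Lagrangian method lowers them by tuning linear biases over repeated annealer calls, but gives no bound on the strength it reaches. Methods that do give a guarantee need, for spin glasses, a strength linear in the degree. In this paper, we compute the multipliers and chain strengths in closed form. For couplings of bounded size with random signs, we prove that strength $O(\sqrt{d\ln n})$ keeps all chains intact with high probability, where $d$ is the degree and $n$ is the number of chain couplers. For the Sherrington--Kirkpatrick model on $N$ spins with path-shaped chains, we show that the least strength attainable with any multipliers is $\sqrt{(N\ln N)/2}+O(\sqrt N)$. For the maximum clique problem on random graphs, where a constant strength suffices with our multipliers, we prove that the penalty method and stored multipliers both need $\Omega(\sqrt{N\ln N})$.
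\end{abstract}

\section{Introduction}
Quantum annealers are devices that search for minimizers of an \emph{Ising function}
\begin{equation}\label{eq:ising}
\mathit{Is}(s)=\sum_{i<j}J_{ij}s_is_j+\sum_ih_is_i,\qquad s\in\{-1,1\}^N .
\end{equation}
Many NP-hard problems can be put in this form \cite{Lucas}. Since a physical qubit has few neighbors, the problem must first be \emph{minor-embedded}: variable $s_i$ is assigned a connected set of qubits, its \emph{logical qubit} or \emph{chain}. A ferromagnetic coupling of magnitude $\mu$, the \emph{chain strength}, encourages the qubits of a chain to agree. A chain whose qubits disagree is \emph{broken}. With $\mu$ too small, even the lowest-energy states have broken chains. With $\mu$ large, all other coefficients must be scaled down to fit the hardware range, and they lose precision.

Djidjev \cite{Djidjev} treated agreement along a chain as a constraint and applied the augmented Lagrangian method (ALM). The Lagrange multipliers become linear biases, which are updated together with $\mu$ after each annealer call. In experiments on the maximum clique problem, this gave weaker chains than the quadratic penalty method (PM) and larger cliques than both PM and D-Wave's default. That work does not determine the best multipliers or the strength they permit, and it notes that optimality guarantees are lacking for discrete variables.

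In this paper, we replace the iterations by explicit formulas and determine how small the chain strength can be. The obstacle is that a minimizer depends on all the couplings, so the forces on a chain cannot be treated as independent random variables. Earlier proofs avoid this by letting the neighbors of a chain take their worst values, which leads to a strength linear in the degree. We instead compare optimal energies, using the fact that breaking a chain amounts to reversing the signs of some couplings.

Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item We give a linear-time algorithm that sets the multipliers, and a separate strength for each chain, for a whole class of problems without calling the annealer.
\item We prove that, for the part of the couplings that has random signs, the strength need only grow as its Euclidean norm times a factor $\sqrt{\ln n}$ (Theorem~\ref{thm:general}). For $\pm1$ couplings of degree $d$, the best previous guarantee was of order $d$, and ours is $O(\sqrt{d\ln n})$. The result covers arbitrary fields and thermal samples.
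\item We show that for the Sherrington--Kirkpatrick (SK) model with path-shaped chains the optimal strength is $\sqrt{(N\ln N)/2}+O(\sqrt N)$ (Theorem~\ref{thm:sk}). The lower bound holds for all multipliers, including those that depend on the instance.
\item For the maximum clique problem, we estimate the strength needed by every vector of multipliers. This proves an unbounded gap between our multipliers and both PM and the stored multipliers of \cite{Djidjev} (Theorem~\ref{thm:clique}).
\end{enumerate}
All results concern the energy function sent to the annealer. We do not model the annealing dynamics, and we report no experiments.

Section~\ref{sec:previous} reviews related work. Section~\ref{sec:methods} describes the representation and the algorithm, and Section~\ref{sec:results} analyzes them. We close with a summary and open problems.

\section{Previous work}\label{sec:previous}
Choi \cite{Choi} showed that suitable linear biases make any strength above $\frac{l-1}{l}(\sum_j|J_{ij}|-|h_i|)$ sufficient for a chain with $l$ leaves. That a constant strength suffices for independent set and clique problems goes back to this result. Fang and Warburton \cite{FW} tightened the bound, and Lobe and Kaibel \cite{LK} optimized such conditions by a linear program that is solvable in polynomial time for tree-shaped chains. Dinh and Cong \cite{DC} bounded the strength by the conductance of the chain and studied the loss of energy scale at high degree. These sufficient conditions all protect a chain against arbitrary values of its neighbors.

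Much weaker chains are used in practice. Venturelli et al.\ \cite{Venturelli} found that the best-performing strength for the SK model scales as $\sqrt N$. The analysis of Raymond et al.\ \cite{Raymond} underlies D-Wave's default rule, uniform torque compensation, which multiplies the root mean square coupling by $1.414$ and by the square root of the average degree. As Lobe and Kaibel point out, this rule has no proof that the embedded problem is equivalent to the original one. Gilbert and Louise \cite{GL} and Ohno and Togawa \cite{OT} tune the strength on hardware. To our knowledge, no guarantee sublinear in the degree was known for dense spin glasses.

Two ideas in our proofs have been used before. Marshall, Di Gioacchino and Rieffel \cite{Marshall} used the sign symmetry of the couplings to estimate the frequency of chain breaks within the annealed approximation. Fixing a spin configuration by a gauge transformation and exploiting log-concavity of the resulting law appears in the work of Aronow and Lopatto on SK fluctuations \cite{AL}.

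\section{Methods}\label{sec:methods}
We first define what is required of a representation and then construct one.

\subsection{Exact representations of logical qubits}
Let chain $i$ be a tree with qubits $C_i$ and \emph{chain couplers} $E_i$. Put $\cE=\bigcup_iE_i$ and $n=|\cE|\ge1$. We place each logical coupler $ij$ on a single physical coupler, which joins $x_{ij}\in C_i$ to $x_{ji}\in C_j$. Any minor embedding can be used in this way by leaving surplus couplers at zero. For an assignment $\sigma$ of $\pm1$ to the qubits, let $b_i(\sigma)$ count the \emph{broken couplers} of $E_i$, those whose endpoints disagree. The augmented Lagrangian function of \cite{Djidjev}, with one strength per chain, is then
\begin{equation}\label{eq:H}
\begin{split}
H(\sigma)={}&\sum_{i<j}J_{ij}\sigma(x_{ij})\sigma(x_{ji})+\sum_i\frac{h_i}{|C_i|}\sum_{x\in C_i}\sigma(x)\\
&+\sum_{(x,y)\in\cE}\lambda_{xy}\big(\sigma(x)-\sigma(y)\big)+2\sum_i\mu_ib_i(\sigma).
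\end{split}
\end{equation}
PM and the default method take $\lambda=0$. On unbroken assignments $H$ equals $\mathit{Is}$, whose minimum we denote by $H^*$.

We call the representation \emph{exact} if all minimizers of $H$ are unbroken, so that they are precisely the solutions of \eqref{eq:ising}. For a common strength $\mu_i=\mu\ge0$, let $\mu^*(\lambda)$ be the infimum of the values $\mu$ that give an exact representation, and let $\mu^*=\inf_\lambda\mu^*(\lambda)$.

If $\mu<\mu^*(\lambda)$, some broken assignment has energy below $H^*$, and so every minimizer is broken. Lowering individual strengths preserves this. Thus a lower bound on $\mu^*$ applies to every run of ALM that ends in an unbroken minimizer, and to the largest strength in any scheme with individual strengths.

It is useful to see why the earlier sufficient conditions are expensive. Let $h=0$, and suppose that the two sides of a chain coupler carry total absolute couplings $a$ and $a'$. Arbitrary neighbors can pull the two sides apart, in the orientation that $\lambda$ does not penalize. Apart from that nonpositive multiplier term, the broken chain has energy $2\mu-a-a'$, while an unbroken one has at least $-|a-a'|$. Any condition valid for all neighbor values therefore needs $\mu\ge\min(a,a')$. At the middle of a path-shaped chain with $N-1$ standard Gaussian couplings, this is $(1+o(1))N/\sqrt{2\pi}$.

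\subsection{Computing the multipliers without iterations}
Let $\bar J$ be a matrix of reference couplings. For $x\in C_i$, let $a_x$ be the sum of $|\bar J_{ij}|$ over all $j$ with $x_{ij}=x$, and let $\deg x$ be the degree of $x$ in its tree. Let $\eta_i=1$ if $h_i\ge0$ and $\eta_i=-1$ otherwise. Writing $t_+=\max(t,0)$, define
\[
c_i=\Big(\sum_j|\bar J_{ij}|-|h_i|\Big)_+,\qquad o_i=\Big(|h_i|-\sum_j|\bar J_{ij}|\Big)_+ ,
\]
\begin{equation}\label{eq:hhat}
\hat h_x=\eta_i\Big(a_x-c_i\Big(1-\frac{\deg x}{2}\Big)+\frac{o_i}{|C_i|}\Big).
\end{equation}
On a tree $\sum_x(1-\deg x/2)=1$, so $\sum_{x\in C_i}\hat h_x=h_i$. For $(x,y)\in E_i$, let $S_{xy}$ be the side of this coupler that contains $x$, and set
\begin{equation}\label{eq:lambda}
\lambda^\circ_{xy}=\sum_{z\in S_{xy}}\Big(\hat h_z-\frac{h_i}{|C_i|}\Big).
\end{equation}
The summands add up to zero over $C_i$. Hence each coupler at a qubit $z$ contributes to the bias of $z$ minus the sum over the branch beyond that coupler. It follows that, with $\lambda=\lambda^\circ$, the total linear bias of $z$ in \eqref{eq:H} is $\hat h_z$.

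For paths and $o_i=0$ these are Choi's biases. The next lemma is a variant of Choi's bound that does not depend on the number of leaves.

\begin{lemma}\label{lem:det}
Let $J=\bar J$ and $\lambda=\lambda^\circ$. Suppose that $b=b_i(\sigma)\ge1$, and obtain $\sigma'$ from $\sigma$ by setting all of $C_i$ to $-\eta_i$. Then $H(\sigma)-H(\sigma')\ge(2\mu_i-c_i)b$.
\end{lemma}
\begin{proof}
Let $S=\{x\in C_i:\sigma(x)=\eta_i\}$ have $k$ connected components. Each component meets a broken coupler, so $k\le b$. Since $S$ spans $|S|-k$ chain couplers, $\sum_{x\in S}(1-\deg x/2)=k-b/2\le b/2$. Therefore
\[
H(\sigma)-H(\sigma')\ge2\mu_ib+2\sum_{x\in S}(\eta_i\hat h_x-a_x)\ge2\mu_ib-c_ib.\qedhere
\]
\end{proof}

\subsection{A representation for a class of problems}
We consider the class of problems with fixed fields $h$ and couplings
\begin{equation}\label{eq:class}
J_{ij}=\bar J_{ij}+r_{ij}w_{ij},\qquad r_{ij}\in\{-1,1\},
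\end{equation}
where $\bar J$ and the magnitudes $w_{ij}\ge0$ are arbitrary. A single instance is the case $w=0$. Write $\|w_i\|=(\sum_jw_{ij}^2)^{1/2}$. Algorithm~\ref{alg} produces one representation for the whole class, in time linear in the size of the embedded problem.

\begin{algorithm}[h]
\caption{Explicit augmented Lagrangian representation}\label{alg}
\textbf{Input:} $\bar J$, $w$, $h$, an embedding, a failure probability $\delta\in(0,1)$, a temperature $T\ge0$\\
\textbf{Output:} multipliers $\lambda$ and chain strengths $\mu_i$
\begin{enumerate}
\item Compute $c_i$ and $\hat h_x$ by \eqref{eq:hhat}.
\item Compute $\lambda=\lambda^\circ$ by \eqref{eq:lambda}, in one pass from the leaves of each chain.
\item Put $\ell=\ln(4n/\delta)$ and choose any
\[
\mu_i>\frac{c_i}{2}+\sqrt{2\ell}\,\|w_i\|+\frac{T\ell}{2}.
\]
\end{enumerate}
\end{algorithm}

\section{Results}\label{sec:results}

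\subsection{Set-up}
Throughout, the embedding is fixed before the random data are drawn. \emph{With high probability} means with probability tending to one as $N\to\infty$.

For the lower bounds we use embeddings of the complete graph $K_N$. Call a coupler of $E_i$ \emph{$p$-balanced}, for $p\le1/2$, if each of its sides carries at least $p(N-1)$ of the logical couplers at $i$. Suppose that the hardware has maximum degree $d_0$, so that each qubit carries at most $d_0$ logical couplers. Moving along a path-shaped chain, we find a $p$-balanced coupler with $p=1/2-O(1/N)$. Any tree has a qubit at which every branch carries at most half of the logical couplers, and the heaviest branch gives $p\ge1/d_0-O(1/N)$.

\subsection{Chain breaks for couplings with random signs}
\begin{theorem}\label{thm:general}
Let the signs in \eqref{eq:class} be independent and uniform, and use the output of Algorithm~\ref{alg}. With probability at least $1-\delta$ over the signs, the representation is exact if $T=0$. If $T>0$, then with the same probability a sample from the distribution proportional to $e^{-H/T}$ has a broken chain with probability at most $\delta$.
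\end{theorem}
\begin{proof}
Fix a chain $i$ and condition on the signs of all logical couplers not incident to $i$. Let $r=(r_{ij})_j$ be the remaining signs. For $\tau\in\{-1,1\}^{C_i}$ define
\[
\Psi(\tau,r)=-T\ln\sum_{\sigma:\ \sigma|_{C_i}=\tau}e^{-H(\sigma)/T},
\]
interpreted as the minimum of $H$ over these $\sigma$ when $T=0$. Let $\tau^0$ be the constant pattern $-\eta_i$, and put $f(r)=\Psi(\tau^0,r)$. All other chains are allowed to break in these definitions.

Let $\tau$ have $b\ge1$ broken couplers. Obtain $r^\tau$ from $r$ by reversing $r_{ij}$ whenever $\tau(x_{ij})=\eta_i$. For any values of the qubits outside $C_i$, the terms of $H$ involving $w$ are the same at $(\tau,r)$ as at $(\tau^0,r^\tau)$. Applying Lemma~\ref{lem:det} to the other terms gives
\begin{equation}\label{eq:compare}
\Psi(\tau,r)\ge f(r^\tau)+(2\mu_i-c_i)b .
\end{equation}

Since $r^\tau$ and $r$ have the same law, $g=f(r)-f(r^\tau)$ has mean zero. Reversing $r_{ij}$ changes every energy by $2w_{ij}$ in absolute value, and so changes $g$ by at most $4w_{ij}$. McDiarmid's inequality \cite{McDiarmid} states that a function of independent variables with such bounded differences $\beta_j$ exceeds its mean by more than $t$ with probability at most $\exp(-2t^2/\sum_j\beta_j^2)$. Thus
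\[
\P\big(g>2b\sqrt{2\ell}\,\|w_i\|\big)\le e^{-\ell b^2}\le e^{-\ell b}.
\]
Chain $i$ has at most $2|E_i|^b$ patterns with $b$ broken couplers, and $|E_i|e^{-\ell}\le1/4$. Hence the total failure probability is at most
\begin{equation}\label{eq:sum}
\sum_i\sum_{b\ge1}2\big(|E_i|e^{-\ell}\big)^b\le\frac83\,ne^{-\ell}<\delta .
\end{equation}
If no failure occurs, \eqref{eq:compare} gives $\Psi(\tau,r)-\Psi(\tau^0,r)>T\ell b$ for every chain and every broken pattern. For $T=0$, no minimizer contains such a pattern. For $T>0$, the pattern has probability at most $e^{-\ell b}$, and \eqref{eq:sum} applies again.
\end{proof}

The theorem covers all independent couplings with symmetric distributions, by taking $\bar J=0$ and conditioning on $w_{ij}=|J_{ij}|$. Then $c_i=0$, and at $T=0$ the bound is $\sqrt{2\ell}\,(\sum_jJ_{ij}^2)^{1/2}$. This is uniform torque compensation, evaluated chain by chain and multiplied by $\sqrt\ell$. We show next that a factor of this order is necessary.

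\subsection{Optimal chain strength for the SK model}
\begin{theorem}\label{thm:sk}
Let $h=0$ and let the $J_{ij}$ be independent standard Gaussians.
\begin{enumerate}[label=(\alph*)]
\item There is an absolute constant $C$ such that, for every embedding of $K_N$, with high probability
\[
\mu^*(0)\le\sqrt{\tfrac12N\ln N}+C\sqrt N .
\]
\item If every chain has a $p$-balanced coupler, where $p\ge p_0>0$, then with high probability
\[
\mu^*\ge\sqrt{2p(1-p)N\ln N}-C'\sqrt N ,
\]
where $C'$ depends only on $p_0$.
\end{enumerate}
On hardware of bounded degree, therefore, with high probability $\mu^*=\sqrt{(N\ln N)/2}+O(\sqrt N)$ for path-shaped chains and $\mu^*=\Theta(\sqrt{N\ln N})$ for arbitrary trees.
\end{theorem}

In particular, for large $N$, a fixed multiple of $\sqrt N$ leaves every minimizer with a broken chain, whatever the multipliers. This is compatible with \cite{Venturelli,Raymond}, which optimize observed performance and can repair broken chains.

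\subsubsection{Couplings seen from the ground state}
Let $M(J)=-\min_s\mathit{Is}(s)$. The minimizer $s^*$ is almost surely unique up to sign. Define $K_{ij}=-J_{ij}s_i^*s_j^*$, so that $M(J)=\sum_{i<j}K_{ij}$. Let $\gamma$ be the standard Gaussian measure on the space of couplings, and let $\mathcal C$ be the convex cone
\[
\mathcal C=\Big\{K:\ \sum_{i<j}K_{ij}(1-s_is_j)\ge0\ \text{ for all }s\in\{-1,1\}^N\Big\}.
\]
For each of the $2^{N-1}$ possible pairs $\pm s^*$, the map $J\mapsto K$ is a fixed change of signs, which preserves $\gamma$ and takes the corresponding region onto $\mathcal C$. So the law $\nu$ of $K$ has density $2^{N-1}\mathbf 1_{\mathcal C}$ with respect to $\gamma$. It is invariant under relabeling of the vertices.

\begin{lemma}\label{lem:tail}
For every fixed nonnegative vector $v$ indexed by the edges of $K_N$ and every $t\ge0$,
\[
\P\Big(\langle v,K\rangle>\frac{2\|v\|_1}{\sqrt N}+t\|v\|_2\Big)\le e^{-t^2/2}.
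\]
\end{lemma}
\begin{proof}
$M(J)$ is the maximum of $2^{N-1}$ centered Gaussians of variance $\binom N2$, so $\E M\le(N-1)\sqrt{N\ln2}$. By symmetry, $\E K_{ij}=\E M/\binom N2\le2/\sqrt N$. Completing the square gives
\[
\psi(\theta):=\ln\E e^{\theta\langle v,K\rangle}-\tfrac12\theta^2\|v\|_2^2=\ln\big(2^{N-1}\gamma(\mathcal C-\theta v)\big).
\]
Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\psi$ is concave. Hence $\psi(\theta)\le\theta\psi'(0)=\theta\,\E\langle v,K\rangle\le2\theta\|v\|_1/\sqrt N$ for $\theta\ge0$. Chernoff's bound completes the proof.
\end{proof}

For a set $W$ of edges of $K_N$, let $J^W$ be $J$ with the signs on $W$ reversed. For fixed $W$ it has the same law as $J$.

\begin{lemma}\label{lem:flip}
Fix edge sets $W,W'$ and $t\ge0$. Each of the following holds with probability at least $1-e^{-t^2/2}$.
\begin{enumerate}[label=(\roman*)]
\item If $|W\triangle W'|\le q$, then $M(J^W)-M(J^{W'})\le4q/\sqrt N+2t\sqrt q$.
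\item If every edge of $W$ meets a fixed set $U$ of at most $b$ vertices, then $M(J^W)-M(J)\le2b\sqrt N+t\sqrt{bN}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s^*$ and $K$ be defined from $J^W$. Evaluating the couplings $J^{W'}$ at $s^*$ gives $M(J^{W'})\ge M(J^W)-2\sum_{e\in W\triangle W'}K_e$, and Lemma~\ref{lem:tail} yields (i).

For (ii), replace the entries of $s^*$ on $U$ by independent uniform signs and evaluate the couplings $J$. Edges that meet $U$ contribute zero on average, and on all other edges $J=J^W$. Therefore $M(J)\ge M(J^W)-\sum_{e\cap U\ne\emptyset}K_e$. This sum has at most $bN$ terms, and Lemma~\ref{lem:tail} applies.
\end{proof}

\subsubsection{The upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:sk}(a)]
Choose a root in each chain. For $e\in E_i$, let $W_e$ be the set of logical couplers attached to chain $i$ below $e$. An assignment is determined by its values at the roots and its set $F$ of broken couplers. Let $W(F)$ be the symmetric difference of the sets $W_e$, $e\in F$. With $\lambda=0$, the least energy for a given $F$ is $-M(J^{W(F)})+2\mu|F|$. So it suffices to prove that, simultaneously for all $F$ and with $b=|F|$,
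\begin{equation}\label{eq:goal}
M(J^{W(F)})-M(J)\le b\big(\sqrt{2N\ln N}+O(\sqrt N)\big).
\end{equation}

List the $N-1$ logical couplers of each chain in depth-first order of their qubits. Each $W_e$ is then an interval $(a,a']$ of one list, with $0\le a\le a'\le N-1$. There are at most $N^3$ intervals in all the lists together. Round $a$ and $a'$ down to multiples of $\lceil N/\ln N\rceil$, and call the result a \emph{coarse} interval. Rounding changes an interval in at most $2N/\ln N$ elements, and there are at most $Q=N(1+\ln N)^2$ coarse intervals.

For a $b$-tuple of intervals, let $W$ be their symmetric difference and $W'$ that of their roundings. Apply Lemma~\ref{lem:flip}(i) with $q=2bN/\ln N$ and $t^2=8b\ln N$. Except with probability $N^{3b}N^{-4b}=N^{-b}$, all $b$-tuples satisfy
\[
M(J^W)-M(J^{W'})\le\frac{8b\sqrt N}{\ln N}+8b\sqrt N\le16b\sqrt N .
\]
Next apply Lemma~\ref{lem:flip}(ii) to each $b$-tuple of coarse intervals, with $t^2=2b(\ln Q+\sqrt{\ln N})$. Except with probability $e^{-b\sqrt{\ln N}}$, all of them satisfy
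\[
M(J^{W'})-M(J)\le2b\sqrt N+b\sqrt{2N(\ln Q+\sqrt{\ln N})}=b\big(\sqrt{2N\ln N}+O(\sqrt N)\big).
\]
The exceptional probabilities sum to $o(1)$ over $b\ge1$. Adding the two estimates gives \eqref{eq:goal}.
\end{proof}

\subsubsection{The lower bound}
We use the geometric Brascamp--Lieb inequality \cite{Ball,Barthe} in its Gaussian form. Let $P_\alpha$ be finitely many orthogonal projections of a Euclidean space, let $\kappa_\alpha>0$ satisfy $\sum_\alpha\kappa_\alpha P_\alpha=\mathrm{Id}$, and let $Y$ be a standard Gaussian vector. Then, for nonnegative measurable $f_\alpha$,
\begin{equation}\label{eq:BL}
\E\prod_\alpha f_\alpha(P_\alpha Y)^{\kappa_\alpha}\le\prod_\alpha\big(\E f_\alpha(P_\alpha Y)\big)^{\kappa_\alpha}.
\end{equation}
It will let us transfer an estimate from $\gamma$ to $\nu$, although the density of $\nu$ is exponentially large.

\begin{proof}[Proof of Theorem~\ref{thm:sk}(b)]
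\emph{Reduction to one break.} Choose a $p$-balanced coupler in each chain $i$. Let $\tau_i(j)=\pm1$ record the side of it on which $x_{ij}$ lies, and put
\[
R_i=\sum_{j\ne i}K_{ij}\ge0,\qquad Z_i=\sum_{j\ne i}\tau_i(j)K_{ij}.
\]
Start from $s^*$ and reverse the better of the two sides of chain $i$. For $\lambda=0$ the resulting assignment $\sigma$ has energy $H^*+R_i-|Z_i|+2\mu$. For any other $\lambda$, the multiplier terms of $\sigma$ and $-\sigma$ are opposite and the other terms agree, so one of the two has at most this energy. Hence
\begin{equation}\label{eq:onebreak}
\mu^*\ge\tfrac12\max_i\big(|Z_i|-R_i\big).
\end{equation}

Let $I$ be a set of $k=\lfloor N/\ln N\rfloor$ vertices, let $O$ be its complement, and put $m=|O|$. Call $i\in I$ \emph{light} if $R_i\le6\sqrt N$, and let $\Gamma$ be the event that at least $k/2$ vertices of $I$ are light. We have $\sum_{i\in I}R_i=\langle v,K\rangle$ with $\|v\|_1\le kN$ and $\|v\|_2^2\le2kN$. By Lemma~\ref{lem:tail} with $t^2=k/2$, this sum is at most $3k\sqrt N$ with probability at least $1-e^{-k/4}$. Since each $R_i\ge0$, we get $\nu(\Gamma)\to1$.

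\emph{An estimate under $\gamma$.} Let $\mathcal G$ be the $\sigma$-field generated by the $K_{ij}$ with $i,j\in I$ and the $R_i$ with $i\in I$. For $i\in I$, let $Y_i$ and $u_i$ be the projections of $(K_{ij})_{j\in O}$ and $(\tau_i(j))_{j\in O}$ onto the space $V\subset\mathbb R^O$ of vectors with zero sum. Under $\gamma$, the vector $Y=(Y_i)_{i\in I}$ is standard Gaussian in $V^I$ and independent of $\mathcal G$. Moreover $Z_i=y_i+\langle u_i,Y_i\rangle$ with $y_i$ measurable with respect to $\mathcal G$. If $\tau_i$ takes the value $\pm1$ exactly $m_\pm$ times on $O$, then $\|u_i\|^2=4m_+m_-/m$. Only $k$ vertices were removed from a $p$-balanced split, so
\begin{equation}\label{eq:rho}
\rho^2:=\min_{i\in I}\|u_i\|^2\ge4p(1-p)N-O(N/\ln N).
\end{equation}

For a permutation $\pi$ of $O$, let $u_i^\pi$ be $u_i$ with its coordinates permuted by $\pi$. Put $\xi=\sqrt{2\ln N}-1$. Let $\mathcal D_\pi$ be the event that $\Gamma$ holds and that
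\[
|y_i+\langle u_i^\pi,Y_i\rangle|<\xi\rho\quad\text{for every light }i\in I .
\]
Let $\Phi$ be the standard normal distribution function. Under $\gamma$ and given $\mathcal G$, these inequalities are independent, and each fails with probability at least $1-\Phi(\xi)$, whatever the value of $y_i$. Therefore
\[
\gamma(\mathcal D_\pi\mid\mathcal G)\le e^{-L},\qquad L=\frac k2\big(1-\Phi(\xi)\big)=\Omega\Big(\frac{e^{\sqrt{2\ln N}}}{(\ln N)^{3/2}}\Big)\to\infty .
\]

\emph{Transfer to $\nu$.} Let $P_\pi$ be the projection of $V^I$ that projects component $i$ onto the line spanned by $u_i^\pi$. For fixed $i$, the average over $\pi$ of these rank-one projections commutes with all permutations, annihilates constant vectors and has trace one. It therefore equals $\mathrm{Id}/(m-1)$ on $V$. Thus $\sum_\pi\kappa P_\pi=\mathrm{Id}$ with $\kappa=(m-1)/m!$.

Given $\mathcal G$, the function $f_\pi=\exp(L\mathbf 1_{\mathcal D_\pi})$ depends only on $P_\pi Y$ and has mean at most $2$. Let $X=\frac1{m!}\sum_\pi\mathbf 1_{\mathcal D_\pi}$. Applying \eqref{eq:BL} conditionally on $\mathcal G$ gives $\E_\gamma e^{(m-1)LX}\le2^{m-1}$. Since $d\nu/d\gamma\le2^{N-1}$, Jensen's inequality yields
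\[
\E_\nu X\le\frac{(N+m-2)\ln2}{(m-1)L}=o(1).
\]
The law $\nu$ is invariant under relabeling of $O$, so all the events $\mathcal D_\pi$ have the same probability. Hence $\nu(\mathcal D_{\mathrm{id}})=\E_\nu X=o(1)$.

With high probability, then, $\Gamma$ holds and $\mathcal D_{\mathrm{id}}$ fails, so some $i$ has $R_i\le6\sqrt N$ and $|Z_i|\ge\xi\rho$. By \eqref{eq:rho}, $\xi\rho\ge2\sqrt{2p(1-p)N\ln N}-O(\sqrt N)$, and \eqref{eq:onebreak} finishes the proof.
\end{proof}

\subsection{Multipliers for the maximum clique problem}
We now turn to the benchmark of \cite{Djidjev}, where the multipliers matter a great deal. Let $G$ have $N$ vertices and clique number $\omega$, and let $\bar E$ be its set of non-edges. For $0<A<B$, the function
\[
-A\sum_iz_i+B\sum_{ij\in\bar E}z_iz_j,\qquad z\in\{0,1\}^N,
\]
has minimum $-A\omega$. Substituting $z_i=(1+s_i)/2$ gives $J_{ij}=B/4$ on $\bar E$ and $h_i=B\bar d_i/4-A/2$, where $\bar d_i$ is the number of non-neighbors of $i$.

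Take $\bar J=J$ and $w=0$. Then $c_i\le A/2$, so by Lemma~\ref{lem:det} Algorithm~\ref{alg} is exact with any $\mu>A/4$, for every graph and every embedding. For the values $A=1$, $B=2$ of \cite{Djidjev} this threshold is $1/4$, whereas the iterations there start at $\mu=1.5$ and increase it. The next theorem shows what happens with any other multipliers.

Call an embedding \emph{two-armed} if each chain consists of a horizontal and a vertical arm joined by one chain coupler, and each logical coupler joins a horizontal arm to a vertical one. The usual L-shaped clique embeddings in Chimera graphs have this form.

\begin{theorem}\label{thm:clique}
In (a) and (b), assume that $\bar d_i\ge2$ for all $i$.
\begin{enumerate}[label=(\alph*)]
\item For every $\lambda$, with $\Lambda=\max_{e\in\cE}|\lambda_e-\lambda_e^\circ|$,
\[
\Lambda+\frac A4-\frac{A\omega}{2}\le\mu^*(\lambda)\le\Lambda+\frac A4 .
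\]
\item For a two-armed embedding, $\mu^*\ge\frac A4(1-2\omega/N)$.
\item Let $G$ be the random graph $G(N,1/2)$, and use an embedding of $K_N$ in which every chain has a $p_0$-balanced coupler, for a fixed $p_0>0$. If $\lambda$ is independent of $G$, then with high probability $\mu^*(\lambda)=\Omega(B\sqrt{N\ln N})$.
\end{enumerate}
\end{theorem}
\begin{proof}
When $\bar d_i\ge2$, we have $\eta_i=1$, $c_i=A/2$ and $o_i=0$. The assignment with all qubits equal to $-1$ has energy $H^*+A\omega$.

(a) For $\lambda^\circ$ and $\mu=A/4$, repairing the chains one at a time with Lemma~\ref{lem:det} shows that $H\ge H^*$ everywhere. Replacing $\lambda^\circ$ by $\lambda$ changes the energy by at most $2\Lambda$ per broken coupler, which proves the upper bound.

For the lower bound, take a coupler attaining $\Lambda$. Set one side $S$ of it to $+1$ and all other qubits to $-1$. With $\lambda^\circ$, this assignment exceeds $H^*+A\omega$ by $2\mu+2\sum_{x\in S}(\hat h_x-a_x)=2\mu-A/2$. For one of the two choices of $S$, passing to $\lambda$ lowers the energy by $2\Lambda$. The result is below $H^*$ whenever $\mu<\Lambda+A/4-A\omega/2$.

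(b) Let $\sigma$ be $+1$ on the horizontal arms and $-1$ on the vertical ones. All linear terms cancel in the average of $H(\sigma)$ and $H(-\sigma)$, which equals $2\mu N-\sum_{i<j}J_{ij}$. On the other hand, $H^*=AN/2-A\omega-\sum_{i<j}J_{ij}$. So one of $\pm\sigma$ lies below $H^*$ if $\mu<\frac A4(1-2\omega/N)$.

(c) With high probability all $\bar d_i\ge2$ and, by a first-moment bound, $\omega=O(\ln N)$. By (a), it suffices to show that $\Lambda=\Omega(B\sqrt{N\ln N})$. Let $e_i=(x,y)$ be the balanced coupler of chain $i$, and put $\theta_i=|S_{xy}|/|C_i|$. Let $X_i$ and $X_i'$ count the non-neighbors $j$ with $x_{ij}$ inside and outside $S_{xy}$. Then \eqref{eq:lambda} reads
\[
\lambda^\circ_{e_i}=\frac B4\big((1-\theta_i)X_i-\theta_iX_i'\big)+\frac A4(2\theta_i-1).
\]
One of $\theta_i$ and $1-\theta_i$ is at least $1/2$. Take a set $I$ of $\lfloor\sqrt N\rfloor$ vertices. Condition on $\lambda$, on the vertex pairs inside $I$, and, for each $i\in I$, on the pairs on the side with the smaller coefficient (either side in case of a tie). Each $\lambda^\circ_{e_i}-\lambda_{e_i}$, $i\in I$, is now a constant plus a multiple, of magnitude at least $B/8$, of a binomial variable with parameters $m_i\ge p_0N/2$ and $1/2$. These variables are independent.

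By the normal approximation to binomial tails, valid up to $o(m_i^{1/6})$ standard deviations \cite[Chapter VII]{Feller}, each variable deviates from its mean by at least $\frac14\sqrt{m_i\ln N}$ in a prescribed direction with probability $N^{-1/8-o(1)}$. Prescribe the direction that moves $\lambda^\circ_{e_i}-\lambda_{e_i}$ away from zero. With probability at least $1-\exp(-N^{3/8-o(1)})$ such a deviation occurs for some $i\in I$, and then $\Lambda\ge\frac B{32}\sqrt{p_0N\ln N/2}$.
\end{proof}

By (b), the strength $A/4$ is asymptotically optimal for two-armed embeddings whenever $\omega=o(N)$. Part (c) applies to PM, where $\lambda=0$, and to multipliers trained on independent random graphs and stored for reuse. It agrees with the observation in \cite{Djidjev} that stored multipliers did worse on the largest graphs than multipliers tuned to the instance.

\section{Conclusion}
We showed that augmented Lagrangian representations of logical qubits can be computed in linear time, without annealer calls and with a guarantee against chain breaks. For couplings with random signs, the guaranteed strength drops from the order of the degree to its square root, up to a logarithmic factor. For the SK model with path-shaped chains we found the optimal strength with its leading constant, and neither multipliers nor individual penalty factors can reduce it. For the maximum clique problem on random graphs, multipliers adapted to the instance reduce the strength from $\Omega(\sqrt{N\ln N})$ to a constant.

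Several problems remain open. Our constants are not optimized for small $N$, and the effect of these representations on present hardware has yet to be measured. Theorem~\ref{thm:general} needs fluctuations that are symmetric about $\bar J$, and it would be useful to relax this. Finally, the lower bounds assume tree-shaped chains, one physical coupler per logical coupler, and an embedding chosen in advance. We do not know whether an embedding adapted to the couplings can remove the factor $\sqrt{\ln N}$.

\end{document}
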